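# Transport noise and the Itô–Stokes drift from two product rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche and Pappalettera proved that the slow component of a slow–fast Navier–Stokes system converges to a Navier–Stokes equation with transport noise and an Itô–Stokes drift. We give a short, self-contained proof of their theorem. It rests on two applications of the scalar Itô product rule and a density argument, and uses neither Poisson equations nor rough paths. It also lowers the required regularity of the invariant measure of the linearised fast equation from more than $5/2$ derivatives to $5/4$.

## 1. Introduction

On the torus $\mathbb T^d$, $d\in\{2,3\}$, consider the system

$$
\begin{aligned}
du&=\big[Au+b(u,u)+\epsilon^{-1/2}b(y,u)\big]dt,\\
dy&=\big[\epsilon^{-1}Cy+Ay+b(u,y)+\epsilon^{-1/2}b(y,y)\big]dt+\epsilon^{-1/2}dB .
\end{aligned}\tag{1}
$$

Here $A$ is the Stokes operator, $b$ the Navier–Stokes nonlinearity, $C$ a damping operator and $B=Q^{1/2}W$ a Wiener process. The small-scale velocity is $\epsilon^{-1/2}y$. Put $K=(-C)^{-1}$ and $\mu=\mathcal N(0,\frac12KQ)$. The main theorem of Debussche and Pappalettera [DP, Theorem 5.1] says that the slow components are tight as $\epsilon\to0$, and that their limit points solve

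$$
du=\big[Au+b(u,u)+b(r,u)\big]dt+b(K\circ dB,u),\qquad r=\int Kb(w,w)\,d\mu(w).\tag{2}
$$

**Previous work.** Two-dimensional results without the drift $r$ are due to Flandoli and Pappalettera [FP]. I know of two derivations of (2) from (1).

* The proof in [DP] uses the perturbed test function method of [PSV]. It compares $y$ with an Ornstein–Uhlenbeck process and solves Poisson equations for an $\epsilon$-dependent infinite-dimensional generator. It then proves regularity estimates for two correctors and their derivatives.
* Debussche and Hofmanová [DH] prove convergence of the rough path lift of the integrated Ornstein–Uhlenbeck process and use unbounded rough drivers. They construct a convergent family of solutions for more general $C$, including $C=-\mathrm{Id}$. They need noise in $H^\sigma$ with $\sigma>7/2$.

Recent work on related models also relies on perturbed test functions [DHM] or rough paths [LS, LT].

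**What is new.** We prove all of [DP, Theorem 5.1], including the existence statement to which it refers, without this machinery. There are two steps.

1. The product rule for a bilinear expression turns the singular term in (1) into an Itô integral plus a cubic drift $F(y,y,u)$.
2. The product rule for three scalar coordinates averages each cubic *monomial*. The energy bounds control cubic forms on $H^{a}$ for $a<2/3$, so the forms that can be averaged make up a *closed* subspace. The form $F$ is a norm limit of combinations of monomials, so it can be averaged too.

The bilinear expression in step 1 is the first corrector of [DP], with $C$ in place of $C+\epsilon A$. In finite dimensions, integration by parts followed by a Lyapunov equation is a known route to small-mass limits [HMVW]. The simplification comes from the density argument in step 2. It removes the second corrector, its regularity theory and the linearisation of $y$ from the convergence proof.

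That proof uses only the weak formulation and the energy bounds, so it applies to solutions however they were constructed. It also needs less regularity of the noise than [DP] or [DH]. We do not treat the other models in [DP, §7] or the more general operators $C$ of [DH].

Beyond Sobolev embeddings and basic Itô calculus, we use only Prokhorov's theorem and Kolmogorov's tightness criterion for real-valued processes.

## 2. Setting and theorem

### Spaces and operators

Let $H$ be the space of mean-zero, divergence-free fields in $L^2(\mathbb T^d;\mathbb R^d)$, with norm $\|\cdot\|$. Let $A=\nu\Delta$ with $\nu>0$, and let $b(x,z)$ be the Leray projection of $-(x\cdot\nabla)z$. The space $H^s$ has norm $\|x\|_s=\|(-A)^{s/2}x\|$, and $\mathscr S=\bigcap_sH^s$.

Let $(\phi_j)$ be an orthonormal eigenbasis of $A$, and $\Pi_n$ the projection onto $\phi_1,\dots,\phi_n$. Then

$$
\|1-\Pi_n\|_{H^{s'}\to H^s}\to0\qquad\text{if }s<s'.\tag{3}
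$$

We use three standard properties of $b$, which are among those listed in [DP, §2.2].

* **(b1)** $\langle b(x,x'),z\rangle=-\langle b(x,z),x'\rangle$.
* **(b2)** $|\langle b(x,x'),z\rangle|\lesssim\|x\|_{s_1}\|x'\|_{1+s_2}\|z\|_{s_3}$ if $s_i\in[0,\frac32)$ and $s_1+s_2+s_3=\frac32$.
* **(b3)** For $h\in\mathscr S$, the map $b(\cdot,h)$ is bounded on $H^s$ for every $s\in\mathbb R$.

They follow respectively from integration by parts, from the Hölder and Sobolev inequalities, and from the boundedness of multiplication by smooth functions. As usual, $b$ is extended by continuity. In particular $|\langle b(x,z),h\rangle|\le c_h\|x\|\|z\|$ for $h\in\mathscr S$.

Our standing assumptions are the following.

* **(C)** $C$ is self-adjoint on $H$, $C\le-\lambda_0<0$, and $C$ maps $\mathscr S$ into $\mathscr S$. For some $\gamma>\frac14$, the operator $K=(-C)^{-1}$ is bounded from $H^s$ to $H^{s+2\gamma}$ for all $s\in\mathbb R$.
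* **(Q)** $Q$ is symmetric, nonnegative, trace class and commutes with $C$.

These follow from (C1), (C2) and (Q1) of [DP]. Since $K$ is compact, there is an orthonormal basis $(e_k)_{k\ge1}$ with $Ce_k=-\lambda_ke_k$ and $Qe_k=q_ke_k$. Each $e_k$ is smooth, because $e_k=\lambda_k^nK^ne_k$ for all $n$. We do not assume that $A$ and $C$ commute.

In this basis, $\mu$ has independent coordinates with variances $m_k=q_k/(2\lambda_k)$. We measure the regularity of the noise by the condition

$$
\int\|w\|_\sigma^2\,d\mu(w)=\sum_km_k\|e_k\|_\sigma^2<\infty.\tag{R$_\sigma$}
$$

Hypothesis (Q2) of [DP] implies (R$_\sigma$) for some $\sigma>5/2$.

### Solutions of (1)

Fix $T>0$ and $u_0,y_0\in H$. For $\beta>0$ put

$$
\mathcal X_\beta=L^2(0,T;H)\cap C([0,T];H^{-\beta}),\qquad \|x\|_{\mathcal E}=\sup_{t\le T}\|x_t\|+\|x\|_{L^2(0,T;H^1)} .
$$

As in [DP], a *bounded-energy family* consists, for each $\epsilon\in(0,1)$, of a filtered probability space, a $Q$-Wiener process $B^\epsilon$, and adapted processes $u^\epsilon,y^\epsilon$ with the following properties. Their paths are weakly continuous in $H$. They start from $(u_0,y_0)$ and satisfy (1) tested against every $h\in\mathscr S$. Finally, for a constant $R$ independent of $\epsilon$ and for every $p<\infty$,

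$$
\|u^\epsilon\|_{\mathcal E}\le R\ \text{ a.s.},\qquad
\sup_{\epsilon,t}\mathbb E\|y_t^\epsilon\|^p+\sup_\epsilon\mathbb E\Big(\int_0^T\|y^\epsilon\|_1^2\,dt\Big)^p<\infty.\tag{4}
$$

No energy inequality is assumed.

### Solutions of (2)

Assume (R$_1$). For $h\in\mathscr S$, write

$$
r=\sum_km_kKb(e_k,e_k),\qquad Sh=\frac12\sum_kq_k\,b\big(Ke_k,b(Ke_k,h)\big)=\sum_km_k\,b\big(e_k,b(Ke_k,h)\big).
$$

Both series converge in $H$. Indeed, (b2), (b3) and $2\gamma>\frac12$ give

$$
\|Kb(w,w)\|\lesssim\|b(w,w)\|_{-1/2}\lesssim\|w\|_1^2,\qquad \|b(w,b(Kw,h))\|\lesssim\|w\|_1\|Kw\|_{3/2}\lesssim\|w\|_1^2 .
$$

Let $B$ be a $Q$-Wiener process and $B^k=\langle B,e_k\rangle$. A *solution of* (2) is an adapted, weakly continuous process $u$ with $\|u\|_{\mathcal E}\in L^\infty(\Omega)$ such that, for each $h\in\mathscr S$, almost surely for all $t$,

$$
\langle u_t-u_0,h\rangle=\int_0^t\big[\langle u,Ah+Sh\rangle+\langle b(u+r,u),h\rangle\big]ds+\sum_k\int_0^t\langle b(Ke_k,u),h\rangle\,dB^k.\tag{5}
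$$

This is the Itô form of (2). To check this, note that the $k$-th stochastic integrand is $\langle u,h_k\rangle$, where $h_k=-b(Ke_k,h)\in\mathscr S$. By (5) with test function $h_k$, its covariation with $B^k$ is $q_k\int_0^t\langle u,b(Ke_k,b(Ke_k,h))\rangle ds$. Half the sum of these covariations is $\int_0^t\langle u,Sh\rangle ds$.

**Theorem.** *Assume* (C), (Q) *and* (R$_1$), *and let $\beta>0$. Every bounded-energy family has the following properties.*

**(a)** *The laws of $u^\epsilon$ are tight in $\mathcal X_\beta$.*

**(b)** *Every limit point in law $(u,B)$ of $(u^\epsilon,B^\epsilon)$ in $\mathcal X_\beta\times C([0,T];H)$, as $\epsilon\to0$, solves* (2).

**(c)** *If pathwise uniqueness holds for* (2), *the whole family converges in law. If moreover all the $(u^\epsilon,y^\epsilon)$ are defined on one filtered space with the same $B$, then $u^\epsilon$ converges in probability in $\mathcal X_\beta$.*

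*In addition:*

**(d)** *A bounded-energy family exists if* (R$_\sigma$) *holds for some $\sigma\ge1$ with $\sigma>\frac32-\gamma$. In particular, $\sigma=\frac54$ always suffices.*

## 3. The two product rules

Put $\delta=\sqrt\epsilon$ and drop the superscript $\epsilon$. We write $|\cdot|_p$ for the norm of $L^p(\Omega)$, where $2\le p<\infty$ is arbitrary. Constants may depend on $p$ and on test functions, but not on $\epsilon$ or on time.

System (1) reads

$$
\delta\,du=g\,dt,\qquad \delta\,dy=(\delta^{-1}Cy+f)\,dt+dB,\tag{6}
$$

where

$$
\begin{aligned}
g&=b(y,u)+\delta\tilde g,&\qquad \tilde g&=Au+b(u,u),\\
f&=b(y,y)+\delta\tilde f,&\qquad \tilde f&=Ay+b(u,y).
\end{aligned}
$$

Let $N_\theta=1+\|u\|_\theta+\|y\|_\theta$. By (4), all moments of $N_0$ are bounded uniformly in $\epsilon$ and $t$. Tested against a fixed smooth field, each of $f,g,\tilde f,\tilde g$ is $O(N_0^2)$.

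### Two estimates

Since $\gamma>\frac14$, we can fix

$$
\tfrac12\le a<a'<\tfrac23\qquad\text{with}\qquad \kappa:=\tfrac52-2a\le a+2\gamma .
$$

Fix $h\in\mathscr S$ and set $Lx=-b(Kx,h)$, so that

$$
\langle Lx,z\rangle=\langle b(Kx,z),h\rangle .
$$

By (C) and (b3), $L$ is bounded from $H^s$ to $H^{s+2\gamma}$ for every $s$. By duality, so is its adjoint $L^*$. The following maps are therefore bounded:

$$
L,L^*:H^a\to H^\kappa,\qquad b:H^a\times H^a\to H^{-\kappa},\qquad A:H^1\to H^{-\kappa}.\tag{7}
$$

For $b$ we used (b1), and then (b2) with exponents $(a,\frac32-2a,a)$. For $A$ we used $\kappa>1$. In particular,

$$
F(x,x',z)=\langle b(x,x'),L^*z\rangle+\langle b(x,z),Lx'\rangle
$$

is a bounded trilinear form on $H^a$.

Next put $Z=N_{a'}^3+N_1N_{a'}$ and $\alpha=1-\frac32a'\in(0,\frac14)$. Interpolation gives $N_{a'}\le N_0^{1-a'}N_1^{a'}$. Since $1+a'\le3a'$, it follows that $Z\le2N_0^3N_1^{3a'}$. By Hölder's inequality,

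$$
\int_s^tZ\,d\tau\le2\Big(\int_0^TN_1^2\,d\tau\Big)^{1-\alpha}\Big(\int_s^tN_0^{3/\alpha}\,d\tau\Big)^\alpha .
$$

By (4), the first integral on the right is bounded in every $L^p(\Omega)$, and the second is $O(t-s)$ in every $L^p(\Omega)$. Hence

$$
\Big|\int_s^tZ\,d\tau\Big|_p\lesssim(t-s)^\alpha.\tag{8}
$$

### Removing the singular term

**Lemma 1.** *For every $t$, almost surely,*

$$
\langle u_t-u_0,h\rangle=\int_0^t\big[\langle\tilde g,h\rangle+F(y,y,u)\big]ds+\int_0^t\langle L^*u,dB\rangle+\delta\rho_t,\qquad\text{where }|\rho_t|_p\lesssim1 .
$$

*Proof.* Apply the scalar product rule to the finite sum

$$
\langle Ly,\Pi_nu\rangle=\sum_{j\le n}\langle y,L^*\phi_j\rangle\langle u,\phi_j\rangle .
$$

All test functions here are smooth, and $\langle u,\phi_j\rangle$ has finite variation. Since $KC=-1$, we have $\langle y,CL^*\phi_j\rangle=-\langle b(y,\phi_j),h\rangle$. Thus (6) gives

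$$
\delta\,d\langle Ly,\Pi_nu\rangle=\big[-\delta^{-1}\langle b(y,\Pi_nu),h\rangle+\langle f,L^*\Pi_nu\rangle+\langle g,\Pi_nLy\rangle\big]dt+\langle L^*\Pi_nu,dB\rangle .
$$

Integrate and let $n\to\infty$ with $\delta$ fixed. The first drift term is $O(\delta^{-1}N_0^2)$. By (7), the other two are bounded by a constant times $(N_a^2+N_1)N_a\lesssim Z$. Dominated convergence and the Itô isometry give

$$
\delta^{-1}\!\int_0^t\langle b(y,u),h\rangle ds=\int_0^t\big[\langle f,L^*u\rangle+\langle g,Ly\rangle\big]ds+\int_0^t\langle L^*u,dB\rangle-\delta\big[\langle Ly,u\rangle\big]_0^t .
$$

Inserting this in the equation for $u$ gives the stated identity, with

$$
\rho_t=\int_0^t\big[\langle\tilde f,L^*u\rangle+\langle\tilde g,Ly\rangle\big]ds-\big[\langle Ly,u\rangle\big]_0^t .
$$

By (7), $|\rho_t|\lesssim\int_0^TZ\,ds+N_0(t)^2$. Now use (4) and (8). ∎

### Averaging the cubic term

For a bounded trilinear form $G$ on $H^{a'}$, define

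$$
\bar G(z)=\int G(w,w,z)\,d\mu(w)=\sum_km_kG(e_k,e_k,z).
$$

The series converges by (R$_1$). From the definitions of $L$, $r$ and $S$,

$$
\bar F(z)=\langle b(r,z),h\rangle+\langle z,Sh\rangle.\tag{9}
$$

**Lemma 2.** *For every $t$, $\ \mathbb E\big|\int_0^t[F(y,y,u)-\bar F(u)]\,ds\big|\to0$ as $\epsilon\to0$.*

*Proof.* Let $\mathcal T$ be the Banach space of bounded trilinear forms on $H^{a'}$. For $G\in\mathcal T$ put

$$
D_\epsilon(G)=\mathbb E\Big|\int_0^t\big[G(y,y,u)-\bar G(u)\big]ds\Big| .
$$

These are seminorms, and by (8) they satisfy $D_\epsilon(G)\lesssim\|G\|_{\mathcal T}$ uniformly in $\epsilon$. Hence $\mathcal T_0=\{G:D_\epsilon(G)\to0\}$ is a closed subspace of $\mathcal T$.

First take a monomial $G=e_i\otimes e_j\otimes e_k$. Denote coordinates in the basis $(e_k)$ by superscripts. Then $G(y,y,u)=y^iy^ju^k$ and $\bar G(u)=m_i\mathbf 1_{i=j}u^k$. By (6) and the product rule,

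$$
\begin{aligned}
\delta^2\,d(y^iy^ju^k)={}&-(\lambda_i+\lambda_j)\big(y^iy^j-m_i\mathbf 1_{i=j}\big)u^k\,dt\\
&+\delta\big[(f^iy^j+f^jy^i)u^k+y^iy^jg^k\big]dt+\delta\,u^k\big(y^j\,dB^i+y^i\,dB^j\big).
\end{aligned}\tag{10}
$$

Here the Itô correction has been rewritten using $q_i=2\lambda_im_i$. After integration, the left side and the second line are $O(\delta)$ in $L^2(\Omega)$, by the moment bounds on $N_0$. So $D_\epsilon(G)=O(\delta)$ and $G\in\mathcal T_0$.

The span of the $e_k$ is dense in $H$, and $\|x\otimes x'\otimes z\|_{\mathcal T}\lesssim\|x\|\|x'\|\|z\|$. Therefore $\mathcal T_0$ contains $x\otimes x'\otimes z$ for all $x,x',z\in H$. It then contains $F_n=F(\Pi_n\cdot,\Pi_n\cdot,\Pi_n\cdot)$, which is a finite sum of such products. Finally, $F$ is bounded on $H^a$, so (3) gives

$$
\|F-F_n\|_{\mathcal T}\lesssim\|1-\Pi_n\|_{H^{a'}\to H^a}\to0 .
$$

Hence $F\in\mathcal T_0$. ∎

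## 4. Tightness and passage to the limit

**Lemma 3.** *Consider a family of weakly continuous $H$-valued processes $x$. Suppose that the norms $\|x\|_{\mathcal E}$ are bounded in probability and that, for each $j$, the processes $\langle x,\phi_j\rangle$ are tight in $C[0,T]$. Then the family is tight in $\mathcal X_\beta$.*

*Proof.* Given $\eta>0$, choose $M$ and compact sets $\mathcal K_j\subset C[0,T]$ so that each process lies, with probability at least $1-\eta$, in

$$
\mathcal K=\{x:\|x\|_{\mathcal E}\le M,\ \langle x,\phi_j\rangle\in\mathcal K_j\text{ for all }j\}.
$$

Each $\Pi_n\mathcal K$ is relatively compact in $\mathcal X_\beta$. By (3), $\Pi_nx\to x$ in $\mathcal X_\beta$ uniformly on $\mathcal K$. So $\mathcal K$ is totally bounded. ∎

We will use two elementary facts about limits in law.

* The functionals $\|x_t\|$, $\|x\|_{L^2(0,T;H^1)}$ and $\|x\|_{\mathcal E}$ are lower semicontinuous on $\mathcal X_\beta$, so bounds such as (4) pass to the limit. A path in $\mathcal X_\beta$ with $\|x\|_{\mathcal E}<\infty$ is weakly continuous in $H$.
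* Call a process $x$ *compatible* with a $Q$-Wiener process $B$ if, for each $s$, the restriction $(x,B)|_{[0,s]}$ is independent of $(B_t-B_s)_{t\ge s}$. This says that $B$ is a Wiener process for the augmented filtration generated by $(x,B)$. Compatibility passes to limits in law, because independence does.

### Proof of (a)

We claim that, for each $h\in\mathscr S$ and all $s<t$,

$$
|\langle u_t-u_s,h\rangle|_p\lesssim(t-s)^\alpha.\tag{11}
$$

If $t-s\le\delta^2$, equation (6) bounds the left side by a constant times $\delta^{-1}(t-s)\le(t-s)^{1/2}$.

If $t-s\ge\delta^2$, subtract the identities of Lemma 1 at times $t$ and $s$. By (8) and the Burkholder–Davis–Gundy inequality, the left side of (11) is at most a constant times

$$
(t-s)+(t-s)^\alpha+(t-s)^{1/2}+\delta ,
$$

and $\delta\le(t-s)^{1/2}$. This proves (11).

Kolmogorov's criterion with $p>1/\alpha$ shows that each $\langle u^\epsilon,\phi_j\rangle$ is tight in $C[0,T]$. Lemma 3 gives (a). ∎

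### Proof of (b)

Let $(u^\epsilon,B^\epsilon)\to(u,B)$ in law along a sequence $\epsilon\to0$. Since (a) holds for every $\beta$, we may assume $\beta\le\frac12$. Then $L^*:H^{-\beta}\to H$ is bounded. By the two facts above, $\|u\|_{\mathcal E}\le R$, and $u$ is weakly continuous and compatible with $B$.

Fix $h$ and $t$. Equation (5) says that $\Phi(u)=I(u,B)$, where

$$
\Phi(x)=\langle x_t-u_0,h\rangle-\int_0^t\big[\langle x,Ah+Sh\rangle+\langle b(x+r,x),h\rangle\big]ds,\qquad I(u,B)=\int_0^t\langle L^*u,dB\rangle .
$$

The map $\Phi$ is continuous on $\mathcal X_\beta$. Lemmas 1 and 2, together with (9), give

$$
\mathbb E|\Phi(u^\epsilon)-I(u^\epsilon,B^\epsilon)|\to0.\tag{12}
$$

It remains to pass to the limit in $I$. Let $t_j=jt/n$. The Riemann sum

$$
I_n(u,B)=\sum_{j<n}\langle L^*u_{t_j},B_{t_{j+1}}-B_{t_j}\rangle
$$

is continuous on $\mathcal X_\beta\times C([0,T];H)$. Use the Itô isometry, then (4) and (11) with the test functions $Le_k\in\mathscr S$. Uniformly in $\epsilon$, this gives

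$$
\mathbb E|(I-I_n)(u^\epsilon,B^\epsilon)|^2=\sum_kq_k\sum_{j<n}\int_{t_j}^{t_{j+1}}\mathbb E\langle u^\epsilon_s-u^\epsilon_{t_j},Le_k\rangle^2ds\le\sum_kq_k\min(c,\,c_kn^{-2\alpha})=:\eta_n^2 .
$$

Since $\sum_k q_k<\infty$, we have $\eta_n\to0$. By convergence in law and (12),

$$
\mathbb E\big[1\wedge|\Phi(u)-I_n(u,B)|\big]=\lim_\epsilon\mathbb E\big[1\wedge|\Phi(u^\epsilon)-I_n(u^\epsilon,B^\epsilon)|\big]\le\eta_n.\tag{13}
$$

The process $L^*u$ is adapted and continuous in $H$, so $I_n(u,B)\to I(u,B)$ in probability. Hence $\Phi(u)=I(u,B)$ almost surely. Both sides are continuous in $t$, so (5) holds. ∎

### Proof of (c)

We use the classical arguments of Yamada–Watanabe [YW] and Gyöngy–Krylov [GK]. Suppose that $(u^1,u^2)$ is compatible with $B$, and that each $(u^i,B)$ has one of the limit laws in (b). The bound (13) depends only on that law. Hence $u^1$ and $u^2$ both solve (2) in the filtration generated by $(u^1,u^2,B)$, and pathwise uniqueness gives $u^1=u^2$. We apply this observation twice.

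Given two limit laws, realise them as $(u^1,B)$ and $(u^2,B)$, with $u^1,u^2$ conditionally independent given $B$. Compatibility of $x$ with $B$ is equivalent to the statement that, for each $s$, the conditional law of $x|_{[0,s]}$ given $B$ depends only on $B|_{[0,s]}$. This holds for $u^1$ and for $u^2$, so by conditional independence it holds for the pair. Thus $u^1=u^2$. The limit law is therefore unique, and the whole family converges in law.

Now suppose all solutions are defined on one filtered space with the same $B$, and let $\epsilon_n,\epsilon_n'\to0$. The triples $(u^{\epsilon_n},u^{\epsilon'_n},B)$ are tight, and the observation applies to each of their limit points. Hence $\|u^{\epsilon_n}-u^{\epsilon'_n}\|_{\mathcal X_\beta}\to0$ in probability. So $u^\epsilon$ is Cauchy in probability, and converges. ∎

## 5. Existence: proof of (d)

This section is independent of Section 3. We use the Galerkin method, as in [FG], and subtract an Ornstein–Uhlenbeck process for one estimate, as in [DP].

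Let $P_n$ be the orthogonal projection onto $e_1,\dots,e_n$. Apply $P_n$ to the initial data and to the right sides of (1). Let $(u,y)$ solve the resulting locally Lipschitz equation in $(P_nH)^2$. We first prove (4) uniformly in $n$ and $\epsilon$.

**Bounds from the energy.** By (b1),

$$
\|u_t\|^2+2\int_0^t\|u\|_1^2\,ds\le\|u_0\|^2 .
$$

For an integer $p\ge1$, Itô's formula, (b1) and Young's inequality give

$$
\begin{aligned}
d\|y\|^{2p}&\le\epsilon^{-1}\big[-2p\lambda_0\|y\|^{2p}+p(2p-1)\operatorname{Tr}Q\,\|y\|^{2p-2}\big]dt+dM\\
&\le\epsilon^{-1}\big[c_p-\lambda_0\|y\|^{2p}\big]dt+dM,
\end{aligned}
$$

where $M$ is a local martingale. Multiply by $e^{\lambda_0t/\epsilon}$ and localise. This shows that the solution is global and that $\mathbb E\|y_t\|^{2p}\le\|y_0\|^{2p}+c_p/\lambda_0$. The case $p=1$ and Doob's inequality also give $\mathbb E\sup_t\|y_t\|^2\le c_\epsilon$, uniformly in $n$.

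**The bound for $y$ in $L^2(0,T;H^1)$.** Decreasing $\gamma$ and $\sigma$ if necessary, we may assume $\gamma\le1$ and $\sigma\le\frac54$. Then $\theta=\frac52-\sigma-\gamma$ lies in $(0,1)$. Let

$$
dY=\epsilon^{-1}CY\,dt+\epsilon^{-1/2}P_n\,dB,\qquad Y_0=0 .
$$

The coordinates of $Y_t$ are independent centred Gaussians with variances at most $m_k$. So $\mathbb E\|Y_t\|_\sigma^2\le\sum_k m_k\|e_k\|_\sigma^2$. Since $Y_t$ is Gaussian, all moments of $\|Y_t\|_\sigma$ are uniformly bounded.

By (b1), the difference $\zeta=y-Y$ satisfies

$$
\tfrac12\tfrac d{dt}\|\zeta\|^2=\delta^{-2}\langle C\zeta,\zeta\rangle+\langle Ay,\zeta\rangle+\delta^{-1}\langle b(y+\delta u,Y),\zeta\rangle .
$$

We estimate the three terms in turn.

* For $\phi\in\mathscr S$, Cauchy–Schwarz and (C) give $\langle\zeta,\phi\rangle^2\le\langle-C\zeta,\zeta\rangle\langle K\phi,\phi\rangle\lesssim\langle-C\zeta,\zeta\rangle\|\phi\|_{-\gamma}^2$. Hence $\|\zeta\|_\gamma^2\lesssim\langle-C\zeta,\zeta\rangle$.
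* We have $2\langle Ay,\zeta\rangle\le\|Y\|_1^2-\|y\|_1^2$.
* By (b2) with exponents $(\theta,\sigma-1,\gamma)$, we have $|\langle b(y+\delta u,Y),\zeta\rangle|\lesssim N_\theta\|Y\|_\sigma\|\zeta\|_\gamma$.

Young's inequality absorbs the factor $\delta^{-1}\|\zeta\|_\gamma$ into the first term. Then $N_\theta\le N_0^{1-\theta}N_1^\theta$ and a second use of Young's inequality give

$$
\tfrac d{dt}\|\zeta\|^2+\|y\|_1^2\le cN_\theta^2\|Y\|_\sigma^2\le\tfrac16N_1^2+c'N_0^2\|Y\|_\sigma^{2/(1-\theta)} .
$$

Since $N_1^2\le3(1+\|u\|_1^2+\|y\|_1^2)$, integration yields

$$
\int_0^T\|y\|_1^2\,dt\lesssim1+\int_0^TN_0^2\|Y\|_\sigma^{2/(1-\theta)}dt .
$$

All moments of the right side are uniformly bounded. This proves (4) for the Galerkin solutions.

**The limit $n\to\infty$.** Fix $\epsilon$, and now write $(u^n,y^n)$ for the Galerkin solution. For $h\in\mathscr S$ and every $j$,

$$
(1-P_n)h=K^j(1-P_n)(-C)^jh .
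$$

By (C), it follows that $P_nh\to h$ and $CP_nh\to Ch$ in every $H^s$. The drifts of $\langle u^n,h\rangle$ and $\langle y^n,h\rangle$ are therefore bounded by $c_{\epsilon,h}N_0^2$, and the noise is additive. By Kolmogorov's criterion and Lemma 3, $(u^n,y^n,B)$ is tight in $\mathcal X_1^2\times C([0,T];H)$. Let $(u^\epsilon,y^\epsilon,B^\epsilon)$ be a limit point in law.

For fixed $h$ and $t$, the difference between the two sides of the weak form of (1) is a continuous function on this path space. It tends to zero in probability along the Galerkin sequence, because that sequence satisfies the weak form exactly with test function $P_nh$. It therefore vanishes almost surely at the limit, and it does so for all $t$ by continuity.

By the two facts following Lemma 3, $(u^\epsilon,y^\epsilon)$ is weakly continuous, is compatible with $B^\epsilon$, and satisfies (4). This proves (d) and completes the proof of the theorem. ∎

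**Remark (condition (R$_1$) is necessary).** Assume only (C) and (Q), and suppose a bounded-energy family exists. Formula (10), with $u^k$ replaced by $1$ and $g^k$ by $0$, gives $\mathbb E\int_0^Ty^iy^j\,dt\to Tm_i\mathbf 1_{i=j}$. By density and (4),

$$
\mathbb E\int_0^T\langle y^\epsilon,\phi\rangle^2dt\to T\int\langle w,\phi\rangle^2d\mu(w)\qquad\text{for all }\phi\in H .
$$

Hence $T\int\|\Pi_nw\|_1^2\,d\mu\le\sup_\epsilon\mathbb E\int_0^T\|y^\epsilon\|_1^2\,dt$ for every $n$, and (R$_1$) follows. Thus (a)–(c) hold for every bounded-energy family under (C) and (Q) alone. For $\gamma>\frac12$, such a family exists if and only if (R$_1$) holds.
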